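\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\title[The first eigenvalue of all isoparametric leaves]{\textbf{Isoparametric foliation and the first eigenvalue of all its leaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the first eigenvalue of the Laplacian on every closed isoparametric hypersurface in the unit sphere, minimal or not, and on every focal submanifold. For $g=6$, each focal submanifold has its dimension as first eigenvalue, which solves a problem left open by Tang, Xie and Yan. For $g=4$, the focal submanifold of codimension $m_1+1$ has first eigenvalue $\min\{m_1+2m_2,4m_2\}$. We also show that the second distinct positive eigenvalue of a minimal isoparametric hypersurface $M^n$ with $g=4$ is $2n$.
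\end{abstract}

\maketitle

\section{\textbf{Introduction}}

For a closed connected Riemannian manifold $M$, we list the eigenvalues of $\Delta=-\operatorname{div}\nabla$, with multiplicity, as
$$0=\lambda_0(M)<\lambda_1(M)\leqslant\lambda_2(M)\leqslant\cdots.$$
On a minimal submanifold of the unit sphere, the coordinate functions are eigenfunctions with eigenvalue $\dim M$. In codimension one, no smaller positive eigenvalue is expected.
\vspace{2mm}

\noindent\textbf{Yau conjecture (\cite{Yau}):} {\itshape If $M^n\subset S^{n+1}(1)$ is a closed embedded minimal hypersurface, then $\lambda_1(M^n)=n$.}
\vspace{2mm}

Tang and Yan \cite{TY} proved this for isoparametric hypersurfaces, completing the work of \cite{MOU}, \cite{Kot} and \cite{Mut}. Among recent preprints, Ge and Yang \cite{GY} give a spinorial proof of their theorem, Chen \cite{Che} extends it to embedded minimal hypersurfaces of constant scalar curvature, and Zeng \cite{Zen} proposes a proof of the whole conjecture. All these results on $\lambda_1$ reach a single leaf of an isoparametric foliation, the minimal hypersurface. In this paper we compute $\lambda_1$ on every leaf.

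Recall that a closed connected hypersurface $M^n\subset S^{n+1}(1)$ is isoparametric if its principal curvatures are constant. Their number $g$ is $1,2,3,4$ or $6$, and their multiplicities alternate between two values $m_1,m_2$, so that $n=\frac g2(m_1+m_2)$. The parallel hypersurfaces fill out the sphere except for two focal submanifolds $M_1,M_2$, which are minimal and have codimensions $m_1+1,m_2+1$. For $g\leqslant2$ the leaves are points, spheres or products of two spheres, so we assume $g\geqslant3$ throughout.

For a non-minimal $M^n$, Provenzano and Savo \cite{PS} showed that $\lambda_1(M^n)<n$. Our first result gives the exact value.

\begin{thm}\label{hyp}
Let $M^n\subset S^{n+1}(1)$ be a closed isoparametric hypersurface with shape operator $A$, at distance $\theta$ from $M_1$. Put
$$\mu=\frac12\Big(n+|A|^2-\sqrt{(|A|^2-n)^2+4(\tr A)^2}\Big).$$
\begin{itemize}
\item[(i)] If $g=3$ or $6$, then $\lambda_1(M^n)=\mu$ with multiplicity $n+2$.
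\item[(ii)] If $g=4$, then
$$\lambda_1(M^n)=\min\Big\{\mu,\ \frac{4m_1}{\sin^22\theta},\ \frac{4m_2}{\cos^22\theta}\Big\}.$$
When $\frac12\leqslant\frac{m_1}{m_2}\leqslant2$, this equals $\mu$ and has multiplicity $n+2$.
\end{itemize}
\end{thm}

On the minimal hypersurface we can go beyond the first eigenvalue. Let $\cI_i$ be the space of quadratic forms on $\R^{n+2}$ that vanish on $M_i$. For $g=4$, Solomon \cite{Sol1} found that such forms give eigenfunctions with eigenvalue $2n$. We prove that no eigenvalue lies between $n$ and $2n$.

\begin{thm}\label{min}
Let $M^n\subset S^{n+1}(1)$ be a closed minimal isoparametric hypersurface.
\begin{itemize}
\item[(i)] If $g=4$, then $\lambda_{n+2}(M^n)=n$ and $\lambda_{n+3}(M^n)=2n$. The eigenspace of $2n$ is the restriction of $\cI_1\oplus\cI_2$ to $M^n$.
\item[(ii)] If $g=6$ and $\lambda_j(S^{n+1}(1))=k(k+n)$, then $\lambda_j(M^n)\geqslant\frac45k(k+n-6)$.
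\end{itemize}
\end{thm}

\begin{rem}
For $n=12$, part (ii) improves the inequality $\lambda_j(M^{12})>\frac37\lambda_j(S^{13}(1))$ of \cite[Theorem 1.1]{TXY} for every $j\geqslant1$. For $g=3$, the spectrum of the minimal hypersurface was computed in \cite{Sol2}.
\end{rem}

We turn to the focal submanifolds, for which the main earlier result is the following.
\vspace{2mm}

\noindent\textbf{\emph{Theorem 1.3 in \cite{TY}.}} \emph{For $g=4$ and $\dim M_1\geqslant\frac23n+1$, the first eigenvalue of $M_1$ is $\dim M_1$, and its multiplicity is $n+2$.}
\vspace{2mm}

Tang and Yan also settled the case $m_2=1$. Tang, Xie and Yan \cite[Theorem 1.2]{TXY} added two focal submanifolds, with $(m_1,m_2)=(1,1)$ and $(4,3)$, and Qian and Tang \cite{QT1} obtained further estimates. The next theorem has no restriction on the dimension. Since the labels $1,2$ can be exchanged, it applies to $M_2$ as well.

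\begin{thm}\label{foc4}
Let $g=4$, so that $\dim M_1=m_1+2m_2$. Then
$$\lambda_1(M_1)=\min\{m_1+2m_2,\ 4m_2\}.$$
The multiplicity is $n+2$ if $m_1<2m_2$, is $n+m_2+3$ if $m_1=2m_2$, and is $m_2+1$ if $m_1>2m_2$. Moreover, if $\lambda_j(S^{n+1}(1))=k(k+n)$, then $\lambda_j(M_1)\geqslant k(k+2m_2-2)$.
\end{thm}

\begin{rem}
Thus $\lambda_1(M_1)=\dim M_1$ if and only if $\dim M_1\geqslant\frac23n$. This decides the borderline cases $(m_1,m_2)=(3,2)$, $(7,4)$, $(10,5)$, $(15,8)$ and the inhomogeneous case $(4,3)$, which remained after \cite{TY} and \cite{TXY}. For the infinitely many families with $m_1>2m_2$, it shows that Solomon's upper bound $4m_2$ (\cite{Sol1}) is the true value.
\end{rem}

For $g=6$ one has $m_1=m_2=m\in\{1,2\}$ (\cite{Mun}, \cite{Abr}). Theorem 1.3 in \cite{TXY} gives $3\leqslant\lambda_1(M_i)\leqslant5$ when $m=1$. When $m=2$, it gives $\lambda_1=10$ for one focal submanifold, and the other is posed there as an open problem.

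\begin{thm}\label{foc6}
Let $g=6$ and $m_1=m_2=m$. Then, for $i=1,2$,
$$\lambda_1(M_i)=\dim M_i=5m$$
with multiplicity $6m+2$, and the next eigenvalue is at least $6m$. Moreover, if $\lambda_j(S^{n+1}(1))=k(k+n)$, then $\lambda_j(M_i)\geqslant\frac{16}{17}k(k+3m-3)$.
\end{thm}

\begin{rem}
For $m=2$ it follows that $\lambda_j(S^{13}(1))\leqslant\frac83\lambda_j(M_i)$ for all $j$ and both $i$. The constants in \cite{TXY} are about $4.36$ and $2.77$. For $g=3$ the focal submanifolds are the Veronese projective planes, for which $\lambda_1=\dim M_i$ is classical. So the list of first eigenvalues is now complete.
\end{rem}

As in \cite{Mut}, \cite{TY} and \cite{TXY}, we extend a function from a leaf along the normal geodesics and compare with the spectrum of the sphere. We change that method in two ways. First, the extension is multiplied by a power weight, which makes the comparison exact on Solomon's eigenfunctions. Second, the estimate is averaged over the dihedral group of the foliation, which extends the antipodal averaging of \cite{TY}. The resulting lower bounds for $g=3,4$ use no classification theorem. For $g=6$ we use homogeneity and representation theory, as \cite{MOU} and \cite{Kot} did for the minimal leaf.

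\section{\textbf{Preliminary}}

\subsection{\textbf{The Laplacians of the leaves.}}

The geometric facts in the next two paragraphs are standard (\emph{cf.} \cite{Mun}, \cite[Chapter 3]{CR}). Let $\Sigma_\theta$ be the hypersurface at distance $\theta\in(0,\frac\pi g)$ from $M_1$. There is a homogeneous polynomial $F$ of degree $g$ on $\R^{n+2}$, with Euclidean Laplacian a multiple of $|z|^{g-2}$, that equals $\cos g\theta$ on $\Sigma_\theta$. Let $X\subset\R^{n+2}\times\R^{n+2}$ be the unit normal bundle of $M_1$, with the induced metric, and put
$$\phi_t(x,y)=\cos t\,x+\sin t\,y,\qquad (x,y)\in X,\ t\in\R.$$
These great circles meet all leaves orthogonally, and $F\circ\phi_t=\cos gt$. For $0<\theta<\frac\pi g$, the map $\phi_\theta:X\to\Sigma_\theta$ is a diffeomorphism.

Put $t_\alpha=\frac{\alpha\pi}g$. Let $n_\alpha=m_1$ for even $\alpha$ and $n_\alpha=m_2$ for odd $\alpha$. The shape operator of $M_1$ in the direction $y$ has eigenvalues $\cot t_\alpha$, $1\leqslant\alpha<g$, with eigenspaces $E_\alpha$ of dimension $n_\alpha$. Let $E_0$ be the orthogonal complement of $y$ in the normal space. Identifying $v\in E_\alpha$ with $(-\sin t_\alpha\,v,\cos t_\alpha\,v)$, we get an orthogonal splitting $TX=E_0\oplus\cdots\oplus E_{g-1}$ with
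\begin{equation}\label{dphi}
d\phi_t(v)=\sin(t-t_\alpha)\,v,\qquad v\in E_\alpha .
\end{equation}
The $E_\alpha$ correspond to the principal distributions of $\Sigma_\theta$. Their integral manifolds, the curvature spheres, are totally geodesic in $\Sigma_\theta$. On a curvature sphere of $E_\alpha$ in $X$, the map $\phi_{t_\alpha}$ is constant, and $\phi_{t_\alpha+\pi/2}$ is an isometry onto the unit sphere of a linear subspace of dimension $n_\alpha+1$.

Norms and orthogonality of functions on $X$ refer to $L^2(X)$. Let $L_\alpha$ be the Laplacian along these unit spheres, let $\nabla^\alpha f$ be the $E_\alpha$-component of $\nabla f$, and put $e_\alpha(f)=\|\nabla^\alpha f\|^2$. By (\ref{dphi}), the volume element of $\Sigma_\theta$ is a fixed multiple of $w(\theta)\,dX$, where
$$w(\theta)=\sin^{m_1}\tfrac{g\theta}2\,\cos^{m_2}\tfrac{g\theta}2 .$$
Since the curvature spheres are totally geodesic, the Laplacian of $\Sigma_\theta$ and its quadratic form on $L^2(X)$ are
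\begin{equation}\label{Dtheta}
\Delta_\theta=\sum_{\alpha=0}^{g-1}\frac{L_\alpha}{\sin^2(\theta-t_\alpha)},\qquad D_\theta(f)=\sum_{\alpha=0}^{g-1}\frac{e_\alpha(f)}{\sin^2(\theta-t_\alpha)}.
\end{equation}
The $g$ coefficients are linearly independent functions of $\theta$. Hence Green's formula on $\Sigma_\theta$ gives $\langle L_\alpha f,\tilde f\rangle=\langle\nabla^\alpha f,\nabla^\alpha\tilde f\rangle$ for each $\alpha$, so $L_\alpha$ is symmetric and nonnegative.

Functions on $M_1$ are identified with $\ker L_0$ through $\phi_0$. This map has constant normal Jacobian, and its fibres are unit spheres. So by (\ref{dphi}) the Rayleigh quotient on $M_1$ is $D_0(f)/\|f\|^2$, where
\begin{equation}\label{D0}
D_0(f)=\sum_{\alpha=1}^{g-1}\frac{e_\alpha(f)}{\sin^2t_\alpha}=\lim_{\theta\to0}D_\theta(f),\qquad f\in\ker L_0 .
\end{equation}

Define $\sigma_\alpha:X\to X$ by $\phi_t\circ\sigma_\alpha=\phi_{2t_\alpha-t}$ for all $t$. It is an isometry, being the restriction of an orthogonal map of $\R^{n+2}\times\R^{n+2}$. As $E_\gamma=\ker d\phi_{t_\gamma}$, we have
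\begin{equation}\label{weyl}
e_\gamma(f\circ\sigma_\alpha)=e_{2\alpha-\gamma}(f)\qquad(\text{indices mod }g).
\end{equation}
Let $\cP_k$ be the span of the functions $P\circ\phi_t$, where $t\in\R$ and $P$ is a polynomial of degree at most $k$. Each $\sigma_\alpha$ preserves $\cP_k$ and $\cP_k^\perp$.

\subsection{\textbf{Linear functions.}}\label{linear}

We have $\cP_1=\R\oplus\cL$, where $\cL$ consists of the functions $\langle v,x\rangle+\langle v',y\rangle$. Suppose that $\langle v,\phi_t\rangle\equiv0$ for one $t$. Applying $\sigma_0$ and $\sigma_1$ gives the same for $t+\frac{2\pi}g$. Since $g\geqslant3$, it then holds for all $t$, and $v=0$. As $\sigma_0(x,y)=(x,-y)$, it follows that $\dim\cL=2(n+2)$.

From $\phi_t=\cos(t-t_\alpha)\phi_{t_\alpha}+\sin(t-t_\alpha)\phi_{t_\alpha+\pi/2}$ we get
$$L_\alpha\phi_t=n_\alpha\sin(t-t_\alpha)\,\phi_{t_\alpha+\pi/2}.$$
Thus $\Delta_\theta$ acts on the pair $(\phi_\theta,\phi_{\theta+\pi/2})$ by the matrix
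$$\begin{pmatrix}n&\tr A\\ \tr A&|A|^2\end{pmatrix},\qquad \tr A=\sum n_\alpha\cot(\theta-t_\alpha).$$
Its smaller eigenvalue is $\mu$. The two eigenvalues are distinct, because $|A|^2=(g-1)n$ when $\tr A=0$. Hence $\mu$ is the least eigenvalue of $\Delta_\theta$ on $\cL$, with multiplicity $n+2$ there. Testing the matrix on unit vectors gives
\begin{equation}\label{mu}
\mu\leqslant\sum_\alpha n_\alpha\frac{\sin^2(t-t_\alpha)}{\sin^2(\theta-t_\alpha)}\quad\text{for all }t,\qquad\text{in particular }\mu\leqslant n .
\end{equation}

On $M_1$, the $n+2$ coordinate functions are independent and have eigenvalue $\dim M_1$. A function on $M_1$ orthogonal to them and to the constants lies in $\cP_1^\perp$, since $\langle v',y\rangle$ is odd under $\sigma_0$. For every leaf, therefore, the problem is to bound $D_\theta$ from below on $\cP_1^\perp$.

\subsection{\textbf{Comparison with the sphere.}}

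Let $k\geqslant1$ be an integer, and let $r,s\geqslant0$ satisfy $r+s=\frac{2k}g$. Put
$$u=\sin^r\tfrac{g\theta}2\,\cos^s\tfrac{g\theta}2,\qquad R_1=r(r+m_1-1),\qquad R_2=s(s+m_2-1),$$
$$U=\frac{g^2}4\Big(R_1\csc^2\tfrac{g\theta}2+R_2\sec^2\tfrac{g\theta}2\Big).$$
For $f\in C^\infty(X)$, define $\Phi$ on $S^{n+1}(1)\setminus(M_1\cup M_2)$ by $\Phi\circ\phi_\theta=u(\theta)f$.

\begin{lem}\label{comp}
Assume that $m_2+2s>1$, and that either $m_1+2r>1$ or $f\in\ker L_0$. If $\Phi$ is orthogonal on the sphere to all polynomials of degree less than $k$, then
$$\int_0^{\pi/g}D_\theta(f)\,u^2w\,d\theta\geqslant\|f\|^2\int_0^{\pi/g}U\,u^2w\,d\theta .$$
The orthogonality holds in particular when $f\perp\cP_{k-1}$.
\end{lem}

\begin{proof}
Up to a fixed factor, the energy of $\Phi$ is $\int\big(u'^2\|f\|^2+u^2D_\theta(f)\big)w\,d\theta$. Near $\theta=0$ the integrand is $O(\theta^{m_1+2r-2})$, and it is bounded if $r=0$ and $f\in\ker L_0$. The other end is similar, so the energy is finite. Since $\Phi$ is bounded and $M_1\cup M_2$ has codimension at least two, $\Phi\in H^1(S^{n+1}(1))$. Expansion in spherical harmonics gives
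$$\int\big(u'^2\|f\|^2+u^2D_\theta(f)\big)w\,d\theta\geqslant k(k+n)\|f\|^2\int u^2w\,d\theta .$$
Differentiation shows that $-(wu')'=\big(k(k+n)-U\big)uw$, and $wuu'\to0$ at both ends. Hence $\int u'^2w=\int\big(k(k+n)-U\big)u^2w$, and the inequality follows. The last assertion follows by integrating first over $X$.
\end{proof}

\begin{rem}\label{count}
Suppose that $\lambda_j(S^{n+1}(1))=k(k+n)$. Then the orthogonality in Lemma \ref{comp} amounts to at most $j$ linear conditions on $f$. On $\Sigma_\theta$ or on $M_1$, some nonzero combination of the first $j+1$ eigenfunctions satisfies them, and its Rayleigh quotient is at most $\lambda_j$ of that leaf.
\end{rem}

We record two elementary facts. First, for vectors $\xi,\eta$ in an inner product space, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\frac{\|\xi\|^2}{\sin^2t}+\frac{\|\eta\|^2}{\cos^2t}\geqslant(\|\xi\|+\|\eta\|)^2\geqslant\|\xi\pm\eta\|^2 .
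\end{equation}
Second, in the range $|\cot\delta\tan t|<1$, the function
$$h(\delta,t)=\frac12\sum_\pm\frac{\sin^2\delta}{\sin^2(\delta\pm t)}=\frac12\sum_\pm(\cos t\pm\cot\delta\,\sin t)^{-2}$$
is even and convex in $\cot\delta$, so it increases with $|\cot\delta|$. If $f\in\ker L_0$, then $f\circ\sigma_0=f$, and so $e_\alpha(f)=e_{-\alpha}(f)$. Consequently
\begin{equation}\label{focalcomp}
D_\theta(f)=\sum_{\alpha=1}^{g-1}h(t_\alpha,\theta)\frac{e_\alpha(f)}{\sin^2t_\alpha}\leqslant h\big(\tfrac\pi g,\theta\big)D_0(f),\qquad f\in\ker L_0 .
\end{equation}

\section{\textbf{Isoparametric hypersurfaces.}}

This section proves Theorems \ref{hyp} and \ref{min}.

\subsection{\textbf{On the hypersurfaces with $g=4$.}}

Put
$$\beta_1=\frac{4m_1}{\sin^22\theta},\qquad\beta_2=\frac{4m_2}{\cos^22\theta},\qquad\beta=\min\{\beta_1,\beta_2\}.$$
Note that $\beta\leqslant\beta_1\sin^22\theta+\beta_2\cos^22\theta=2n$.

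\begin{lem}\label{high}
If $f\perp\cP_2$, then $D_\theta(f)\geqslant\frac98\beta\|f\|^2$ for every $\theta\in(0,\frac\pi4)$.
\end{lem}

\begin{proof}
Normalize $\|f\|=1$, and write $e_\alpha=e_\alpha(f)$ and $\vartheta=2\theta$. With the affine functions
$$Y(\xi)=\tfrac{1+\xi}2e_0+\tfrac{1-\xi}2e_2,\qquad Z(\eta)=\tfrac{1+\eta}2e_1+\tfrac{1-\eta}2e_3,$$
formula (\ref{Dtheta}) becomes
\begin{equation}\label{YZ}
D_\theta(f)=\frac{4Y(\cos\vartheta)}{\sin^2\vartheta}+\frac{4Z(\sin\vartheta)}{\cos^2\vartheta}.
\end{equation}

Take $k=3$, so that $r+s=\frac32$. Suppose that $p=m_1+2r-1$ and $q=m_2+2s-1$ are positive. The integrals $I(i,j)=\int_0^{\pi/2}\sin^i\vartheta\cos^j\vartheta\,d\vartheta$ satisfy
$$I(i,j+2)=\frac{j+1}{i+j+2}I(i,j),\qquad p\,I(p-1,q+1)=q\,I(p+1,q-1).$$
Since $u^2w=\sin^{p+1}\vartheta\cos^{q+1}\vartheta$, Lemma \ref{comp} says that
\begin{equation}\label{rect}
\frac{Y(\xi)}p+\frac{Z(\eta)}q\geqslant\frac{R_1}p+\frac{R_2}q
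\end{equation}
holds at the point
$$\xi^*=\frac{I(p-1,q+2)}{I(p-1,q+1)},\qquad\eta^*=\frac{I(p+2,q-1)}{I(p+1,q-1)}.$$
By (\ref{weyl}), $\sigma_1$ exchanges $e_0,e_2$ and fixes $e_1,e_3$, while $\sigma_0$ does the opposite. Both preserve $\cP_2^\perp$. Thus (\ref{rect}) holds at all four points $(\pm\xi^*,\pm\eta^*)$, and hence on the rectangle they span. The Cauchy--Schwarz inequality $I(p-1,q+1)^2\leqslant I(p-1,q)I(p-1,q+2)$ gives
$$(\xi^*)^2\geqslant\frac{I(p-1,q+2)}{I(p-1,q)}=\frac{q+1}{p+q+1}>\frac q{p+q},$$
and likewise $(\eta^*)^2>\frac p{p+q}$. Define $\vartheta_*\in(0,\frac\pi2)$ by $\sin^2\vartheta_*=\frac p{p+q}$. We have shown that (\ref{rect}) holds whenever $|\xi|\leqslant\cos\vartheta_*$ and $|\eta|\leqslant\sin\vartheta_*$.

We claim that, for each $\vartheta$, some $r\in[0,\frac32]$ satisfies
\begin{equation}\label{point}
D_\theta(f)\geqslant\frac{4R_1}{\sin^2\vartheta}+\frac{4R_2}{\cos^2\vartheta}.
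\end{equation}
As $r$ varies, $\frac p{p+q}$ covers the interval $\big[\frac{m_1-1}{m_1+m_2+1},\frac{m_1+2}{m_1+m_2+1}\big]$. There are three cases.

$(i)$ If $\sin^2\vartheta$ lies in this interval, choose $r$ with $\frac p{p+q}=\sin^2\vartheta$. Then $p,q>0$, and (\ref{rect}) at $(\cos\vartheta,\sin\vartheta)$ is (\ref{point}).

$(ii)$ If $\sin^2\vartheta$ lies to the left, then $m_1\geqslant2$. Take $r=0$, so that $p,q>0$, $R_1=0$ and $\vartheta<\vartheta_*$. Both functions $\cot^2\vartheta\,(1\pm\cos\vartheta)=\cos^2\vartheta/(1\mp\cos\vartheta)$ decrease on $(0,\frac\pi2)$. By (\ref{YZ}) and (\ref{rect}),
$$\tfrac14\cos^2\vartheta\,D_\theta(f)=\cot^2\vartheta\,Y(\cos\vartheta)+Z(\sin\vartheta)\geqslant\tfrac qpY(\cos\vartheta_*)+Z(\sin\vartheta)\geqslant R_2 .$$

$(iii)$ If $\sin^2\vartheta$ lies to the right, take $s=0$ and argue as in $(ii)$, with $Y,Z$ exchanged and $\vartheta$ replaced by $\frac\pi2-\vartheta$.

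Now (\ref{point}) gives
$$D_\theta(f)\geqslant\beta\Big(\frac{R_1}{m_1}+\frac{R_2}{m_2}\Big)\geqslant\beta\big(\min\{r,r^2\}+\min\{s,s^2\}\big).$$
If $r,s\leqslant1$, the last bracket is $r^2+s^2\geqslant\frac98$. If, say, $r>1$, it is $\frac32-s+s^2\geqslant\frac54$.
\end{proof}

Next we examine $\cP_2$. The action of the Laplacian on quadratic forms was studied by Solomon \cite{Sol1}. We derive the formulas we need for each $L_\alpha$ separately.

Identify quadratic forms with symmetric matrices $Q$, and write
$$\langle Q\phi_t,\phi_t\rangle=a_Q+b_Q\cos2t+c_Q\sin2t .$$
We drop the index $Q$ when it is clear. The map $\sigma_0$ changes the sign of $c$ only, and $\sigma_1$ that of $b$ only. Moreover, $Q\in\cI_2$ if and only if $a=c=0$, and $Q\in\cI_1$ if and only if $a=b=0$. Such forms have mean zero on the sphere, so they are traceless.

From now on let $Q$ be traceless, and let $\mathcal A,\mathcal B,\mathcal C$ be the spaces of all $a_Q$, $b_Q$, $c_Q$. Let $\tau_\alpha$ be the trace of the form $Q$ on $E_\alpha\subset\R^{n+2}$, so that
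\begin{equation}\label{trace}
\tau_0+\tau_1+\tau_2+\tau_3=-2a .
\end{equation}
On a curvature sphere of $E_\alpha$, with position vector $z=\phi_{t_\alpha+\pi/2}$, the function $\langle Q\phi_{t_\alpha},\phi_{t_\alpha}\rangle$ is constant and $\langle Q\phi_{t_\alpha},z\rangle$ is linear. Also $L_\alpha\langle Qz,z\rangle=2n_\alpha\langle Qz,z\rangle-2\tau_\alpha$. These facts give
\begin{equation}\label{Lq}
\begin{aligned}
&L_0c=L_2c=m_1c,&\qquad&L_1b=L_3b=m_2b,\\
&L_0a=-L_0b=m_1(a-b)-\tau_0,&&L_1a=-L_1c=m_2(a-c)-\tau_1,\\
&L_2a=L_2b=m_1(a+b)-\tau_2,&&L_3a=L_3c=m_2(a+c)-\tau_3 .
\end{aligned}
\end{equation}
In particular $\sum_\alpha L_\alpha a=(n+2)a$. We also recover Solomon's eigenfunctions:
\begin{equation}\label{solomon}
\Delta_\theta c_Q=\beta_1c_Q\quad(Q\in\cI_1),\qquad\Delta_\theta b_Q=\beta_2b_Q\quad(Q\in\cI_2).
\end{equation}

Define $TQ$ by $\langle(TQ)z,z\rangle=\frac18\tr\big(Q\operatorname{Hess}F(z)\big)$. The operator $T$ preserves traceless matrices, since the Laplacian of $F$ is a multiple of $|z|^2$. It is self-adjoint, since the fourth derivatives of $F$ form a symmetric tensor.

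We have $\nabla F\circ\phi_t=4\phi_{-3t}$. Differentiating this with (\ref{dphi}), we see that $\operatorname{Hess}F(\phi_t)$ acts on $E_\alpha$ as the scalar
$$-4\,\frac{\sin(3t+t_\alpha)}{\sin(t-t_\alpha)}=-4(-1)^\alpha\big(1+2\cos2(t-t_\alpha)\big).$$
On the remaining plane, $F(z_1x+z_2y)=z_1^4-6z_1^2z_2^2+z_2^4$, which contributes $24(b\cos2t-c\sin2t)$ to the trace. Therefore
\begin{equation}\label{T}
a_{TQ}=\tfrac12(\tau_1+\tau_3-\tau_0-\tau_2),\quad b_{TQ}=3b+\tau_2-\tau_0,\quad c_{TQ}=-3c+\tau_1-\tau_3 .
\end{equation}
By (\ref{trace}) and (\ref{T}), each $\tau_\alpha$ lies in $\mathcal A+\mathcal B+\mathcal C$. So by (\ref{Lq}) every $L_\alpha$ preserves this space.

The sum $\cP_2=\cP_1\oplus\mathcal A\oplus\mathcal B\oplus\mathcal C$ is orthogonal. This follows from the parities under $\sigma_0$, $\sigma_1$ and $\sigma_0\sigma_2=-\mathrm{id}$, together with $\sum L_\alpha a=(n+2)a$. Being symmetric, every $L_\alpha$ also preserves $\cP_2^\perp$.

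\begin{lem}\label{quad}
Write $f\in\cP_1^\perp$ as $f=a+b+c+f'$, with arbitrary $a\in\mathcal A$, $b\in\mathcal B$, $c\in\mathcal C$ and $f'\in\cP_2^\perp$. Then
$$D_\theta(f)\geqslant(2n+4)\|a\|^2+\beta_2\|b\|^2+\beta_1\|c\|^2+\tfrac98\beta\|f'\|^2\geqslant\beta\|f\|^2 .$$
\end{lem}

\begin{proof}
By the invariance just proved and Lemma \ref{high}, we may assume $f'=0$. From the first line of (\ref{Lq}) and from (\ref{weyl}),
\begin{equation}\label{esplit}
\begin{aligned}
e_0(f)&=e_0(a+b)+m_1\|c\|^2,&\quad e_2(f)&=e_0(a-b)+m_1\|c\|^2,\\
e_1(f)&=e_1(a+c)+m_2\|b\|^2,&e_3(f)&=e_1(a-c)+m_2\|b\|^2 .
\end{aligned}
\end{equation}
Apply (\ref{CS}) to $\nabla^0(a\pm b)$ and to $\nabla^1(a\pm c)$. This gives
$$D_\theta(f)\geqslant4e_0(a)+4e_1(a)+\beta_2\|b\|^2+\beta_1\|c\|^2 .$$
Finally, $4e_0(a)+4e_1(a)=2\sum_\alpha e_\alpha(a)=(2n+4)\|a\|^2$.
\end{proof}

\begin{lem}\label{ker}
We have $\cI_2=\ker\big(T-(2m_1+3)\big)$, and
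$$\mathcal B\cap\ker L_0=\{b_Q:Q\in\cI_2\},\qquad\mathcal C\cap\ker L_1=\{c_Q:Q\in\cI_1\}.$$
\end{lem}

\begin{proof}
Put $\kappa=2m_1+3$. By (\ref{Lq}) and (\ref{T}),
\begin{equation}\label{LT}
(L_0+L_2)b_Q=\kappa b_Q-b_{TQ}.
\end{equation}
Suppose $TQ=\kappa Q$. Then $L_0b=L_2b=0$, so $\tau_0+\tau_2=2m_1a$. Now (\ref{trace}) and (\ref{T}) give $\kappa a=-(2m_1+1)a$, that is, $a=0$. Then (\ref{Lq}) gives $\tau_1-\tau_3=-2m_2c$, so $\kappa c=-(2m_2+3)c$ and $c=0$. Thus $\ker(T-\kappa)\subset\cI_2$.

If $Q\in\cI_2$, then $L_0b_Q=-L_0a_Q=0$. Conversely, let $L_0b_Q=0$. Applying $\sigma_1$ gives $L_2b_Q=0$. Decompose $Q=\sum Q_\nu$ with $TQ_\nu=\nu Q_\nu$. By (\ref{LT}), $b_{Q_\nu}$ lies in the $(\kappa-\nu)$-eigenspace of $L_0+L_2$, so $b_Q=b_{Q_\kappa}$.

Hence $Q\mapsto b_Q$ maps both $\ker(T-\kappa)$ and $\cI_2$ onto $\mathcal B\cap\ker L_0$. It is injective on $\cI_2$, so the two spaces coincide. The statement on $\mathcal C$ follows in the same way, with $-T$ in place of $T$.
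\end{proof}

To know that $\cI_1$ or $\cI_2$ is nonzero, we use the classification. A symmetric Clifford system is a set of symmetric matrices with $P_iP_j+P_jP_i=2\delta_{ij}I$. A foliation is of OT-FKM type if $\pm F=|z|^4-2\sum\langle P_iz,z\rangle^2$ for such a system (\cite{FKM}). In that case the forms $P_i$ vanish on one focal submanifold.
\vspace{2mm}

\noindent\textbf{Theorem (Cecil--Chi--Jensen \cite{CCJ}, Immervoll \cite{Imm}, Chi \cite{Chi}).} {\itshape An isoparametric foliation with $g=4$ is of OT-FKM type, or consists of the orbits of $SO(5)$ on $\Lambda^2\R^5$ or of $U(5)$ on $\Lambda^2\C^5$. If $m_1\geqslant2m_2$, there is a symmetric Clifford system $P_0,\dots,P_{m_2}$ with}
\begin{equation}\label{FKM}
F(z)=2\sum_{i=0}^{m_2}\langle P_iz,z\rangle^2-|z|^4 .
\end{equation}
The last statement, in which the $P_i$ vanish on the focal submanifold $M_2$ of larger dimension, is the form proved in \cite{Imm}.

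\begin{proof}[\textbf{Proof of Theorem \ref{hyp} (ii)}]
By Subsection \ref{linear} and Lemma \ref{quad}, $\min\{\mu,\beta\}\leqslant\lambda_1\leqslant\mu$. If $\mu<\beta$, then $\lambda_1=\mu$ with multiplicity $n+2$. Taking $t=0$ in (\ref{mu}) gives
$$\mu\leqslant\frac{m_1}{\cos^2\theta}+\frac{2m_2}{\cos^22\theta}<\frac{m_1+2m_2}{\cos^22\theta}.$$
So $\beta_2\leqslant\mu$ forces $m_1>2m_2$. In that case $P_0\in\cI_2$ by (\ref{FKM}), and $\beta_2$ is an eigenvalue by (\ref{solomon}). Exchanging $M_1$ and $M_2$, we see that $\beta_1\leqslant\mu$ forces $m_2>2m_1$, and that $\beta_1$ is then an eigenvalue.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{min} (i)}]
On the minimal leaf $\tan^22\theta=m_1/m_2$, so $\beta_1=\beta_2=2n$. The eigenvalues on $\cL$ are $n$ and $3n$, each with multiplicity $n+2$. By Lemma \ref{quad}, those on $\cP_1^\perp$ are at least $2n$, and an eigenfunction for $2n$ has the form $f=b+c$. For such $f$, (\ref{esplit}) gives
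$$D_\theta(f)=2n\|f\|^2+\frac{4e_0(b)}{\sin^22\theta}+\frac{4e_1(c)}{\cos^22\theta}.$$
Thus $L_0b=L_1c=0$. By Lemma \ref{ker} and (\ref{solomon}), the eigenspace of $2n$ is the restriction of $\cI_1\oplus\cI_2$.

This space is nonzero for OT-FKM type. In the two other cases, the unit decomposable bivectors form a singular orbit, that is, a focal submanifold. The form $\operatorname{Re}(z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23})$ vanishes on it.
\end{proof}

\subsection{\textbf{On the hypersurfaces with $g=3$.}}

Here $m_1=m_2=m$ and $\sum_\alpha\csc^2(\theta-t_\alpha)=9\csc^23\theta$. Let $f\perp\cP_1$ and $\|f\|=1$. Apply Lemma \ref{comp} with $k=2$ and $r=s=\frac23$, for which $U=(6m-2)\csc^23\theta$. We get
$$\kappa_0e_0(f)+\kappa_1e_1(f)+\kappa_2e_2(f)\geqslant6m-2,$$
where $\kappa_\alpha$ is the mean of $\sin^23\theta\,\csc^2(\theta-t_\alpha)$ for the weight $\sin^{m-2/3}3\theta$ on $(0,\frac\pi3)$. Clearly $\kappa_0=\kappa_1$ and $\sum\kappa_\alpha=9$. Also $\kappa_2\leqslant1$, since $0\leqslant\cos3t\leqslant\cos t$ for $t=\theta-\frac\pi6$.

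By (\ref{weyl}), the inequality holds for every ordering of the $e_\alpha(f)$. Listing these numbers as $e\leqslant e'\leqslant e''$, we obtain
$$4e+4e'+e''\geqslant\kappa_0e+\kappa_1e'+\kappa_2e''\geqslant6m-2\geqslant4m .$$
List the numbers $\csc^2(\theta-t_\alpha)$ as $d\geqslant d'\geqslant d''\geqslant1$, and put $\rho=\min\{1,\frac15(d'+d'')\}$. By the rearrangement inequality,
\begin{align*}
D_\theta(f)&\geqslant(d+d'+d'')e+(d'+d'')(e'-e)+d''(e''-e')\\
&\geqslant\rho\big(9e+5(e'-e)+(e''-e')\big)\geqslant4m\rho .
\end{align*}
In (\ref{mu}), take $t=t_\alpha$ for the index $\alpha$ belonging to $d$. This gives
$$\mu\leqslant\min\big\{3m,\tfrac34m(d'+d'')\big\}\leqslant\tfrac{15}4m\rho<D_\theta(f),$$
which proves Theorem \ref{hyp} (i) for $g=3$.

\subsection{\textbf{On the hypersurfaces with $g=6$.}}

Since $\mu\leqslant n$, Theorem \ref{hyp} (i) for $g=6$ follows from the next lemma.

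\begin{lem}\label{six}
If $g=6$ and $0\neq f\perp\cP_1$, then $D_\theta(f)>n\|f\|^2$ for every $\theta\in(0,\frac\pi6)$.
\end{lem}

\begin{proof}
The foliation is homogeneous, by \cite{DN} for $m=1$ and \cite{Miy} for $m=2$ (see also \cite{QT2}). Hence it consists of the orbits of the isotropy representation of $G_2/SO(4)$ if $m=1$, and of the adjoint representation of $G_2$ if $m=2$ (\cite{TT}). Accordingly, let $K=SU(2)\times SU(2)$ or $K=G_2$.

We have $X=K/H$. The base point $(x,y)$ spans a maximal abelian subspace $\mathfrak a$, and $H$ is the pointwise stabilizer of $\mathfrak a$. The line through $\phi_{t_\alpha}(x,y)$ is the kernel of a root of the system $G_2$, which we also call $\alpha$. These six roots form three orthogonal pairs $(\gamma_i,\delta_i)$, with $\gamma_i$ long and $\delta_i$ short. With $\vartheta_i=\theta-t_{\gamma_i}$,
\begin{equation}\label{pairs}
D_\theta(f)=\sum_{i=1}^3\Big(\frac{e_{\gamma_i}(f)}{\sin^2\vartheta_i}+\frac{e_{\delta_i}(f)}{\cos^2\vartheta_i}\Big).
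\end{equation}
All six coefficients exceed $1$. The $\vartheta_i$ are spaced by $\frac\pi3$, so $\sum\sec^2\vartheta_i=9\sec^23\vartheta_1\geqslant9$.

By the Peter--Weyl theorem, $L^2(X,\C)=\bigoplus_VV^*\otimes V^H$, summed over the irreducible $K$-modules $V$. The $L_\alpha$ commute with $K$, so they act on the factor $V^H$. It suffices to treat $f$ in one summand.
\vspace{2mm}

\noindent\emph{The case $(m_1,m_2)=(2,2)$.} Here $H$ is a maximal torus and $V^H$ is the zero weight space. The curvature sphere of $E_\alpha$ through the base point is the orbit of the root subgroup $SU(2)_\alpha$. So $L_\alpha$ is the Casimir operator of that subgroup, equal to $j(j+1)$ on spin $j$.

Let the short roots have length $1$. The fundamental weights satisfy $|\omega_1|^2=1$, $|\omega_2|^2=3$ and $\langle\omega_1,\omega_2\rangle=\frac32$. If $V$ has highest weight $\omega=p\omega_1+q\omega_2$, then $|\omega|^2=p^2+3pq+3q^2$. On $V^H$, the Casimir operator of $G_2$ is
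$$C=\sum_i(L_{\delta_i}+3L_{\gamma_i})=|\omega|^2+5p+9q .$$

The long roots define a subgroup $SU(3)$, for which half the sum of the positive roots is $\omega_2$. Its Casimir operator on $V^H$ is $C'=3\sum L_{\gamma_i}$. On an $SU(3)$-constituent of highest weight $\omega'$, it equals $|\omega'|^2+2\langle\omega',\omega_2\rangle$. Since $\omega'$ is a weight of $V$, we have $|\omega'|\leqslant|\omega|$ and $\langle\omega',\omega_2\rangle\leqslant\langle\omega,\omega_2\rangle$. Thus $C'\leqslant|\omega|^2+3p+6q$, and
$$\sum_\alpha L_\alpha=C-\tfrac23C'\geqslant\tfrac13|\omega|^2+3p+5q .$$
The right side increases with $p$ and $q$, and it is at least $12$ at $(3,0)$, $(2,1)$ and $(0,2)$. As the coefficients in (\ref{pairs}) exceed $1$, only five pairs $(p,q)$ remain.

$(i)$ The pair $(0,0)$ gives the constants. The pair $(0,1)$ gives the adjoint module, whose summand has dimension $28$ and so equals $\cL\otimes\C$.

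$(ii)$ For $(1,1)$ we have $|\omega|^2=7$ and $C=21$. An $SU(3)$-constituent with a zero weight has $\omega'$ in the lattice of long roots, where the squared lengths are $0,3,9,\dots$. So $|\omega'|^2\leqslant3$, $C'\leqslant9$ and $\sum L_\alpha\geqslant15$.

$(iii)$ For $(1,0)$ we have $V=\C^7$. Under $SU(2)_{\delta_i}\times SU(2)_{\gamma_i}$ it splits into the spins $(1,0)$ and $(\frac12,\frac12)$, and $V^H$ lies in the first part. So $L_{\delta_i}=2$, and $D_\theta(f)\geqslant18\|f\|^2$.

$(iv)$ For $(2,0)$ we have $V\subset S^2\C^7$ and $C=14$. The spins occurring in $S^2\C^7$ are $(2,0)$, $(\frac32,\frac12)$, $(1,1)$, $(\frac12,\frac12)$ and $(0,0)$. Hence $L_{\delta_i}\geqslant L_{\gamma_i}$, and
$$D_\theta(f)=\sum_i\Big(\frac{4e_{\gamma_i}}{\sin^22\vartheta_i}+\frac{e_{\delta_i}-e_{\gamma_i}}{\cos^2\vartheta_i}\Big)\geqslant\sum_i(3e_{\gamma_i}+e_{\delta_i})=14\|f\|^2 .$$

\noindent\emph{The case $(m_1,m_2)=(1,1)$.} Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the split form of $G_2$. Writing $V_j$ for the module of spin $j$, we have $\mathfrak p_\C=V_{1/2}\otimes V_{3/2}$. Let $Z_\alpha\in\mathfrak k$ be the element $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of the subalgebra $\mathfrak{sl}_2(\R)$ of the root $\alpha$. The six $Z_\alpha$ form an orthogonal basis of $\mathfrak k$. The element $\exp(tZ_\alpha)$ fixes $\ker\alpha$ and turns the orthogonal direction of $\mathfrak a$ through the angle $2t$. Hence
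$$L_\alpha=-\tfrac14Z_\alpha^2,\qquad\exp(\pi Z_\alpha)\in H.$$

The two copies of $\mathfrak{sl}_2$ belonging to $\gamma_i$ and $\delta_i$ commute, and in each complexified copy $\sqrt{-1}Z_\alpha$ is conjugate to the coroot. So $\sqrt{-1}Z_{\gamma_i}$ and $\sqrt{-1}Z_{\delta_i}$ span a Cartan subalgebra $\mathfrak h_i\subset\mathfrak k_\C$ of $\mathfrak g_\C$. They are the coroots of a long root and an orthogonal short root of $\mathfrak h_i$.

Choose a basis $A_i,B_i$ of $\mathfrak h_i$ from the first and second ideals of $\mathfrak k_\C$, with eigenvalues $-j,\dots,j$ on $V_j$. On $(A_i,B_i)$, the long roots take the values $(\pm1,0)$, $(\pm\frac12,\pm\frac32)$, and the short roots take the values $(0,\pm1)$, $(\pm\frac12,\pm\frac12)$. Up to signs, the orthogonal pairs of coroots are therefore $(2A_i,2B_i)$ and $(A_i\pm B_i,3A_i\mp B_i)$. The first pair is excluded, since $A_i$ has no kernel on $\mathfrak p_\C$ whereas $Z_{\gamma_i}$ has one. After choosing the sign of $B_i$,
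$$L_{\gamma_i}=\tfrac14(A_i+B_i)^2,\qquad L_{\delta_i}=\tfrac14(3A_i-B_i)^2 .$$

Let $V=V_a\otimes V_b$. The $\mathfrak h_i$ are mutually orthogonal, so $\sum A_i^2=a(a+1)$ and $\sum B_i^2=b(b+1)$. The $Z_{\gamma_i}$ span the subalgebra $\mathfrak{so}(3)$ of the long root algebra $\mathfrak{sl}_3(\R)$. Hence the $J_i=A_i+B_i$ span a diagonal subalgebra of $\mathfrak k_\C$. Under it, $V$ splits into the spins $j=|a-b|,\dots,a+b$, on which $\sum J_i^2=j(j+1)$.

The space $V^H$ is fixed by the three half-turns $\exp(\pi Z_{\gamma_i})$. In spin $j$, their common fixed space is zero if $j$ is not an integer. It has dimension $1,0,2$ for $j=0,1,2$, respectively.

By (\ref{pairs}) and (\ref{CS}), $D_\theta(f)$ is at least $4\sum\|A_if\|^2$ and at least $\sum\|(A_i-B_i)f\|^2$. Since $(A_i-B_i)^2=2A_i^2+2B_i^2-J_i^2$, this gives
$$\frac{D_\theta(f)}{\|f\|^2}\geqslant\max\big\{4a(a+1),\ 2a(a+1)+2b(b+1)-(a+b)(a+b+1)\big\}.$$
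The right side is at least $8$ if $a\geqslant1$. It is at least $b^2+\frac34\geqslant7$ if $a=\frac12$ and $b\geqslant\frac52$. As $a+b$ must be an integer, three cases remain.

$(i)$ For $(a,b)=(\frac12,\frac32)$ we have $\dim V^H\leqslant2$. The summand has dimension at most $16$, so it equals $\cL\otimes\C$.

$(ii)$ For $(a,b)=(\frac12,\frac12)$ only $j=0$ contributes. Then $B_if=-A_if$, so $e_{\delta_i}(f)=4\|A_if\|^2=\|f\|^2$ and $D_\theta(f)\geqslant9\|f\|^2$.

$(iii)$ For $a=0$, either $f$ is constant or $b\geqslant2$. Here $D_\theta(f)=\sum\csc^2(2\vartheta_i)\|B_if\|^2$. At most one of these three coefficients equals $1$. For $b\geqslant2$, at most one $B_if$ vanishes, because any two $B_i$ generate the second ideal. So $D_\theta(f)>b(b+1)\|f\|^2\geqslant6\|f\|^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{min} (ii)}]
The minimal leaf is $\Sigma_{\pi/12}$. For $\theta=\frac\pi{12}+t$, the monotonicity of $h$ and the identity $\sum\csc^2(\theta-t_\alpha)=36\csc^26\theta$ give
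$$\tfrac12\big(D_{\pi/12+t}(f)+D_{\pi/12-t}(f)\big)\leqslant h\big(\tfrac\pi{12},t\big)D_{\pi/12}(f)\leqslant\frac{18\sin^2\frac\pi{12}}{\sin^26\theta}\,D_{\pi/12}(f).$$
Here $18\sin^2\frac\pi{12}=\frac92(2-\sqrt3)<\frac54$. Take $r=s=\frac k6$. Then $u^2w$ is even in $t$, and $U=k(k+n-6)\csc^26\theta$. For $f$ as in Remark \ref{count}, Lemma \ref{comp} yields $\frac54D_{\pi/12}(f)\geqslant k(k+n-6)\|f\|^2$, which proves the claim.
\end{proof}

\section{\textbf{Focal submanifolds with $g=6$.}}

\begin{proof}[\textbf{Proof of Theorem \ref{foc6}}]
Nothing above depends on which focal submanifold is called $M_1$, so it suffices to treat $M_1$. Let $f$ be a function on $M_1$ orthogonal to the constants and the coordinate functions. Then $f\in\ker L_0\cap\cP_1^\perp$. Letting $\theta\to0$ in Lemma \ref{six} and using (\ref{D0}), we get
$$D_0(f)\geqslant6m\|f\|^2 .$$
Hence $\lambda_1(M_1)=5m$ with multiplicity $n+2=6m+2$, and $\lambda_{n+3}(M_1)\geqslant6m$. This also proves the estimate on $\lambda_j$ for $k\leqslant2$.

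For $k\geqslant3$, take $r=0$ and $s=\frac k3\geqslant1$, so that $U=k(k+3m-3)\sec^23\theta$. We have
$$h\big(\tfrac\pi6,\theta\big)=\tfrac18(9\sec^23\theta-\sec^2\theta)\leqslant\tfrac18(9\sec^23\theta-1)$$
and
$$\frac{\int_0^{\pi/6}u^2w\,d\theta}{\int_0^{\pi/6}u^2w\sec^23\theta\,d\theta}=\frac{m+2s-1}{2m+2s}\geqslant\frac12 .$$
Let $f$ be the function on $M_1$ given by Remark \ref{count}. Lemma \ref{comp} and (\ref{focalcomp}) yield
$$\tfrac18\big(9-\tfrac12\big)D_0(f)\geqslant k(k+3m-3)\|f\|^2.$$
Therefore $\lambda_j(M_1)\geqslant\frac{16}{17}k(k+3m-3)$.
\end{proof}

\section{\textbf{Focal submanifolds with $g=4$.}}

\begin{proof}[\textbf{Proof of Theorem \ref{foc4}}]
Let $f\in\ker L_0\cap\cP_1^\perp$, and write $f=a+b+c+f'$ as in Lemma \ref{quad}. Since $f\circ\sigma_0=f$, we have $c=0$. As $\theta\to0$, both $\beta$ and $\beta_2$ tend to $4m_2$. So
$$D_0(f)\geqslant(2n+4)\|a\|^2+4m_2\|b\|^2+\tfrac92m_2\|f'\|^2\geqslant4m_2\|f\|^2 .$$
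Equality forces $f\in\mathcal B\cap\ker L_0$, that is, $f=b_Q$ with $Q\in\cI_2$ by Lemma \ref{ker}. Conversely, these functions give equality, by (\ref{solomon}) and (\ref{D0}).

The positive spectrum of $M_1$ therefore consists of three parts: the eigenvalue $m_1+2m_2$ of the $n+2$ coordinate functions, the value $4m_2$ repeated $\dim\cI_2$ times, and further eigenvalues greater than $4m_2$. This determines $\lambda_1$ and its multiplicity when $m_1<2m_2$.

When $m_1\geqslant2m_2$, it remains to show that $\dim\cI_2=m_2+1$. In this case $F$ is given by (\ref{FKM}). Differentiating twice, we find for traceless $Q$ that
$$TQ=2\sum_{i=0}^{m_2}P_iQP_i+\sum_{i=0}^{m_2}\tr(QP_i)P_i-Q .$$
The $P_i$ are linearly independent and lie in $\cI_2$. Suppose $Q\in\cI_2$ is orthogonal to all of them. Since each $P_i$ is an orthogonal matrix, Lemma \ref{ker} gives
$$(2m_1+3)|Q|^2=\langle TQ,Q\rangle\leqslant(2m_2+1)|Q|^2,$$
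so $Q=0$. Thus $\cI_2=\operatorname{Span}\{P_0,\dots,P_{m_2}\}$.

Finally, take $r=0$ and $s=\frac k2$. Then $U=k(k+2m_2-2)\sec^22\theta$, while $h(\frac\pi4,\theta)=\sec^22\theta$. For the function $f$ on $M_1$ given by Remark \ref{count}, Lemma \ref{comp} and (\ref{focalcomp}) yield $D_0(f)\geqslant k(k+2m_2-2)\|f\|^2$. This is the stated bound on $\lambda_j(M_1)$.
\end{proof}

\end{document}
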